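# Finite-time collisions of phoretic particles in a Stokes fluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lubrication prevents passive spheres in a viscous fluid from touching in finite time. For chemically active particles, formal and numerical studies of one or two spheres predict that contact can occur. We prove collision and no-collision theorems for any number of smooth, strictly convex particles in three dimensions, with or without particle inertia and a plane wall. For a prescribed solute flux, the outcome is decided by the sign of $V=\frac12(A_1+A_2)(M_1+M_2)$, where $A_i$ and $M_i$ are the activities and mobilities at the closest points. A binary impact takes place at speed exactly $|V|$, whatever the shapes, masses and external forces. For first-order kinetics we find the critical reaction rate as an explicit function of the relative principal curvatures, and we determine the rate at which the gap closes below this threshold.

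## 1. Introduction

This paper asks when rigid particles driven by a solute that they release or consume can touch in finite time. We begin with the geometry and the equations.

Let $D_1,\dots,D_N\subset\mathbb R^3$ be disjoint compact convex bodies with $C^\infty$ boundaries and positive principal curvatures. A fixed wall $D_0=\{x_3\le0\}$ may also be present. The particles and the wall are called *solids*, and we assume that there are at least two. The configuration $q\in(\mathbb R^3\times SO(3))^N$ records the centres of mass $X_i$ and the orientations. Its velocity is $\xi=(U_i,\omega_i)_{i=1}^N\in\mathbb R^{6N}$. The fluid fills the complement $\Omega$ of the solids, and $\nu$ is the unit normal pointing out of $\Omega$.

Each particle carries three smooth functions on its surface: an activity $A$, a reaction rate $k\ge0$ and a mobility $M$. All three are zero on the wall. The concentration $c$ is harmonic in $\Omega$ and obeys one of the conditions
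$$
\begin{aligned}
&\text{(I) prescribed flux:}&&\partial_\nu c=A\ \text{ on }\partial\Omega,&&c\to0\ \text{ at infinity},\\
&\text{(II) first-order kinetics:}&&\partial_\nu c=-kc\ \text{ on }\partial\Omega,&&c\to1\ \text{ at infinity}.
\end{aligned}\tag{1.1}
$$
In case (I) we put $k\equiv0$. The tangential gradient $\nabla_\Gamma c$ drives the fluid:
$$
\begin{cases}
-\Delta u+\nabla p=0,\quad \operatorname{div}u=0&\text{in }\Omega,\\
u=U_i+\omega_i\times(x-X_i)+M\nabla_\Gamma c&\text{on }\partial D_i,\ i\ge1,\\
u=0&\text{on the wall and at infinity}.
\end{cases}\tag{1.2}
$$
With $\mathbb T=\nabla u+\nabla u^T-pI$, the particles move according to
$$
\tau\frac{d}{dt}(\mathcal M\xi)=F(q)-\Big(\int_{\partial D_i}\mathbb T\nu,\ \int_{\partial D_i}(x-X_i)\times\mathbb T\nu\Big)_{i=1}^N .\tag{1.3}
$$
Here $\mathcal M(q)$ is the matrix of masses and inertia tensors, $\tau\ge0$, and the external force $F$ is bounded and locally Lipschitz. For $\tau=0$ this is the standard model of self-diffusiophoresis [1, 9]. A solution *collides at time $T$* if $T<\infty$ and, as $t\uparrow T$, $q(t)$ converges to a configuration $q(T)$ in which two solids touch.

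We first recall the passive case $M=0$. The drag on a sphere at distance $\varepsilon$ from a wall grows like $1/\varepsilon$ [3], and this excludes contact. No-collision theorems were proved by Hillairet [10] for a disk, by Hillairet and Takahashi [12] for a ball, and by Hillairet and Sabbagh [11] for several spheres in a Stokes fluid. Contact becomes possible for rough boundaries [7] or under Navier slip conditions [8]. See [17] for a survey.

For phoretic particles, Yariv [21, 22] studied a uniform unit sphere near a wall by matched asymptotic expansions. He found the limiting normal velocity $AM/2$ for a prescribed flux. For first-order kinetics he found a velocity of order $\varepsilon^{(\sqrt{1+2k}-1)/2}$ when the Damköhler number $k$ is less than $4$, and of order $\varepsilon$ when $k>4$. Varma, Montenegro-Johnson and Michelin [19] evaluated the series solution for two identical spheres and observed a nonzero velocity at contact. Nasouri and Golestanian [16] computed the regimes of two equal spheres with different coatings. Ruangkriengsin, Turk and Stone [18] recently extended the formal lubrication analysis to a Janus sphere. These near-contact results are formal or numerical, and they concern one or two spheres. We know of no proof of collision, and of no near-contact law for general shapes or simultaneous contacts.

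Our aim is to settle the collision question for general convex shapes and any $N$. There are two main difficulties.

The first is that the slip velocity blows up in the gaps. Estimating it is close to the insulated conductivity problem [2, 4, 5, 15, 20] and its Robin version [6]. With a nonzero flux, even $c$ is unbounded. For a fixed insulator near a boundary carrying Neumann data, Li and Zhao [13] showed that the local oscillation nevertheless stays bounded. They used the operator $\operatorname{div}(\delta\nabla\,\cdot\,)$, where $\delta$ is the gap width, the function $\log\delta$, and Harnack's inequality on annuli. We use their iteration in Section 3.1, together with the reflection argument of [2, 15].

The second is that many gaps may close together, at unrelated rates and subject to linearly dependent constraints. Testing with lubrication fields to obtain a logarithmic functional of the gaps is the method of [10, 11, 12]. Here the phoretic force can be as singular as the drag, so it must be computed and not just bounded. We show that it equals, to leading order, an integral of the solute flux against the lubrication pressure. Testing with a dilation of the configuration then gives all gaps positive weights.

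We now describe the gaps. For a pair $e$ of solids, let $\varepsilon_e$ be their distance, and set
$$\varepsilon=\min_e\varepsilon_e,\qquad \ell=\log(2+1/\varepsilon).$$
Fix a small $R>0$, and then a much smaller $\varepsilon_1>0$. A pair is *close* if $\varepsilon_e<\varepsilon_1$. For a close pair we choose coordinates $x=(x',x_3)$ in which the closest points are $0$ and $(0',\varepsilon_e)$. For $|x'|<2R$ the two surfaces are graphs $x_3=g(x')$ and $x_3=\varepsilon_e+f(x')$. Here $f,g,\nabla f,\nabla g$ vanish at $0'$, and
$$
\delta(x'):=\varepsilon_e+f-g=\varepsilon_e+\tfrac12(\lambda_1x_1^2+\lambda_2x_2^2)+O(|x'|^3).
$$
The numbers $0<\lambda_1\le\lambda_2$ are the relative principal curvatures, and $\Lambda=\lambda_1+\lambda_2$. Put
$$G_r=\{|x'|<r,\ g<x_3<\varepsilon_e+f\}.$$
Its top, bottom and lateral boundaries are $\Gamma_r^+$, $\Gamma_r^-$ and $\Sigma_r$.

Let $A_e,k_e,M_e$ be the sums of the values of $A,k,M$ at the two closest points. Define
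$$
V_e=\tfrac12A_eM_e,\qquad k_e^*=\tfrac12\Big(3(\lambda_1+\lambda_2)+\sqrt{9(\lambda_1-\lambda_2)^2+4\lambda_1\lambda_2}\Big).\tag{1.4}
$$
With $\mu(\theta)=\frac12(\lambda_1\cos^2\theta+\lambda_2\sin^2\theta)$, define $a_e\ge0$ by
$$
a_e(a_e+2)=\min_{0\ne Y\in H^1(\mathbb S^1)}\frac{\int(\mu Y_\theta^2+k_eY^2)\,d\theta}{\int\mu Y^2\,d\theta}.\tag{1.5}
$$
Thus $a_e=0$ in case (I). These quantities extend continuously to touching pairs.

Constants $C$ may depend on the particles, their coatings, $\tau$ and $\sup|F|$, but never on the configuration. We write $X\sim Y$ when $C^{-1}X\le Y\le CX$. Sums over $e$ run over close pairs unless stated otherwise.

Our first result describes the concentration in a gap.

**Proposition 1.1.** *Let $e$ be a close pair. In case* (I),
$$|c(x)-c(0)|\le C\big(1+\log(\delta(x')/\varepsilon_e)\big)\quad\text{in }G_R.$$
*In case* (II), *$0\le c\le C\delta^{a_e/2}$ in $G_R$, and $c\ge C^{-1}\delta^{a_e/2}$ where $C\sqrt{\varepsilon_e}\le|x'|\le R$.*

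Fix a radial cutoff $0\le\chi(x')\le1$, equal to $1$ for $|x'|\le R/2$ and supported in $|x'|<R$. For a close pair put
$$
P=\frac6{\Lambda\delta^2},\qquad K_e=\frac{12\pi}{\Lambda\sqrt{\lambda_1\lambda_2}},\qquad Q_e=\frac{M_e}2\int_{\Gamma_R^+\cup\Gamma_R^-}\chi P\,\partial_\nu c\,dS .
$$
For rigid velocities $\zeta\in\mathbb R^{6N}$, let $n_e(\zeta)$ be the normal velocity of separation at the closest points. In particular $\dot\varepsilon_e=n_e(\xi)$. Finally, set
$$
E^2=1+\sum_e\int_{|x'|<R}\delta^{a_e-2}dx',\qquad \mathcal D=\|\nabla u\|_{L^2(\Omega)}+|\xi|,\qquad \mathcal K=\frac\tau2\mathcal M\xi\cdot\xi .
$$

**Proposition 1.2.** *Every solution satisfies*
$$\dot{\mathcal K}+C^{-1}\mathcal D^2\le CE^2,\tag{1.6}$$
*and, for all $\zeta\in\mathbb R^{6N}$,*
$$
\Big|\tau\frac d{dt}(\mathcal M\xi)\cdot\zeta+\sum_en_e(\zeta)\Big(K_e\frac{\dot\varepsilon_e}{\varepsilon_e}-Q_e\Big)\Big|\le C\ell\,(E+\mathcal D)\,|\zeta|.\tag{1.7}
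$$

Call a pair *$\eta$-attracting* if
$$
V_e\le-\eta\ \text{ in case (I)},\qquad M_e\ge\eta\ \text{ and }\ \eta\le k_e\le k_e^*-\eta\ \text{ in case (II)}.
$$
Call it *$\eta$-repelling* if this holds after $M$ is replaced by $-M$. In the theorems below $0<\eta<\varepsilon_1/2$, and constants may depend on $\eta$. The first two theorems allow any number of simultaneous near contacts.

**Theorem 1.3.** *There are $\varepsilon_0,\gamma>0$ with the following property. Suppose that at time $0$ we have $\varepsilon\le\varepsilon_0$ and $\mathcal K\le1/\eta$, and that every pair with $\varepsilon_e<2\eta$ is $2\eta$-attracting. Then the solution collides at some time $T$, and*
$$T+\int_0^T|\xi|\,dt\le C\varepsilon(0)^\gamma .$$

**Theorem 1.4.** *A solution is global, and hence never collides, if one of the following conditions holds throughout its interval of existence:*

(i) *every pair with $\varepsilon_e<\eta$ is $\eta$-repelling;*

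(ii) *we are in case* (II), *and every pair with $\varepsilon_e<\eta$ has $k_e\ge k_e^*$.*

*If* (i) *holds and $\tau=0$, then also $\liminf_{t\to\infty}\varepsilon(t)\ge C^{-1}$.*

For uniform coatings this gives a dichotomy.

**Corollary 1.5.** *Suppose that the coatings are constant, the same on all particles, and that $M\neq0$.*

(i) *In case* (I) *with $A\ne0$, and for arbitrary shapes, colliding solutions exist if and only if $AM<0$.*

(ii) *In case* (II) *with $k>0$, and for unit spheres, colliding solutions exist if and only if $M>0$ and $k<4$.*

*When they exist, every solution with a given bound on $\mathcal K(0)$ and sufficiently small $\varepsilon(0)$ collides.*

Our last result gives the law of a binary impact.

**Theorem 1.6.** *Suppose that a solution collides at time $T$, that exactly one pair $e$ touches at $q(T)$, and that this pair is $\eta$-attracting there for some $\eta>0$.*

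(i) *In case* (I), *$\dot\varepsilon(t)\to V_e(q(T))$ as $t\uparrow T$.*

(ii) *In case* (II), *the number $a=a_e(q(T))$ lies in $(0,2)$, and for $t$ near $T$,*
$$-\dot\varepsilon\sim\varepsilon^{a/2},\qquad\varepsilon(t)\sim(T-t)^{2/(2-a)}.$$

*Moreover, in case* (I) *with $\tau=0$, every solution satisfies*
$$|\dot\varepsilon-V_e|\le C\sqrt\varepsilon\,|\log\varepsilon|\tag{1.8}$$
*whenever $e$ is the only pair at distance less than $\eta$.*

**Remark 1.7.** For identical uniform unit spheres, $V_e=2AM$ between two spheres, $V_e=AM/2$ at the wall, and $a=\sqrt{1+2k}-1$. This confirms the predictions of [19, 21]. In [16] the relative velocity of two equal spheres is written as a multiple of $\varkappa(A_1M_1+A_2M_2)+A_1M_2+A_2M_1$, with $\varkappa\approx0.97$ found numerically near contact. By (1.8), $\varkappa$ tends to exactly $1$. Our theorems do not decide the case $V_e=0$, or clusters with contacts of different types at the same time.

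Section 2 contains the weak formulation, estimates away from the gaps and a construction of barriers. Propositions 1.1 and 1.2 are proved in Sections 3 and 4. Section 5 treats Theorems 1.3 and 1.4 and Corollary 1.5, and Section 6 treats Theorem 1.6.

## 2. Preliminaries

Every boundary point of a solid lies on an interior ball of a fixed radius. Three disjoint balls of that radius cannot all come very near one point. Hence, for small $R$ and $\varepsilon_1$, the gaps $G_{2R}$ of distinct close pairs are at distance at least $R$ from each other and from any third solid.

By the implicit function theorem, the closest points and their common normal depend smoothly on $q$, with bounded derivatives up to contact. So do $n_e$, $K_e$, $A_e$, $M_e$, $k_e$ and $k_e^*$. The curvatures $\lambda_1,\lambda_2$ are Lipschitz in $q$ and stay in a compact subset of $(0,\infty)$.

In a gap we write $r=|x'|$ and $s=(x_3-g)/\delta\in(0,1)$. Then
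$$
\delta\sim\varepsilon_e+r^2,\quad|\nabla f|+|\nabla g|\le C\delta^{1/2},\quad\partial_3s=\delta^{-1},\quad|\nabla_{x'}^js|\le C\delta^{-j/2}\quad(j=1,2).\tag{2.1}
$$
Subscripts $\pm$ denote traces on $\Gamma^\pm_R$, viewed as functions of $x'$. A bar denotes the average in $x_3$, and a prime on a vector denotes its horizontal part.

### 2.1. The evolution problem

Let $\mathcal H$ be the space of divergence-free fields $h\in L^6(\mathbb R^3)$ with $\nabla h\in L^2$ that are rigid on each particle and vanish on the wall. Their rigid velocities are denoted by $\zeta(h)\in\mathbb R^{6N}$. Put
$$\langle u,h\rangle=\int_\Omega(\nabla u+\nabla u^T):\nabla h.$$
Integration by parts and Sobolev's inequality give, for $h\in\mathcal H$,
$$\langle h,h\rangle=\|\nabla h\|_{L^2(\mathbb R^3)}^2,\qquad|\zeta(h)|+\|h\|_{L^6}\le C\|\nabla h\|_{L^2(\mathbb R^3)}.\tag{2.2}$$

Let $S\in H^1(\Omega)$ be a divergence-free extension of $M\nabla_\Gamma c$ with bounded support. The weak form of (1.2)–(1.3) says that $u=S+h$, with $h\in\mathcal H$ and $\zeta(h)=\xi$, and that
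$$\tau\frac d{dt}(\mathcal M\xi)\cdot\zeta(W)+\langle u,W\rangle=F\cdot\zeta(W)\qquad\text{for all }W\in\mathcal H.\tag{2.3}$$

Given $q$ and $\xi$, the Lax–Milgram lemma determines $c$ and $u$. They depend smoothly on $q$ while $\varepsilon>0$. To see this, pull back by compactly supported diffeomorphisms that are rigid near each solid, using the Piola transform for velocities. The hydrodynamic term in (1.3) is affine in $\xi$, and its linear part is positive definite by (2.2). Thus (1.3) is a locally Lipschitz ordinary differential equation, of first order if $\tau=0$ and of second order if $\tau>0$.

We use unique maximal solutions. Once (1.6) is proved, it bounds $\xi$ on any bounded interval on which $\inf\varepsilon>0$. A solution therefore extends beyond every such interval.

### 2.2. Estimates away from the gaps

**Lemma 2.1.** *We have $\|\nabla c\|_{L^2(\Omega)}\le C$. In case* (I), *$|c|\le C$ on each $\Sigma_R$. In case* (II), *$0\le c\le1$ in $\Omega$ and $c\ge C^{-1}$ on each $\Sigma_R$.*

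*Proof.* Let $\mathcal S$ be the union of the particles and the closures of all the sets $G_{R/4}$. If there is a wall, add the mirror image of this union and extend functions evenly. Put $\Omega^*=\mathbb R^3\setminus\mathcal S$.

The boundary of $\mathcal S$ is uniformly Lipschitz. The boundary of each component consists of topological spheres with disjoint disks removed, joined by tubes, so it is connected. Cover $\mathcal S$ by at most $2N$ balls $B$ whose doubles are disjoint and whose radii lie between a large fixed number and $C$. Each set $2B\setminus\mathcal S$ is connected, because a path can be diverted along the boundary of any component of $\mathcal S$. These sets have bounded diameter and uniform Lipschitz character, hence uniform Poincaré and extension constants. Extending across $\mathcal S$, we get
$$\|v\|_{L^6(\Omega^*)}\le C\|\nabla v\|_{L^2(\Omega)}\tag{2.4}$$
for $v\in L^6(\Omega)$ with $\nabla v\in L^2(\Omega)$. The same bound holds for the $L^2$ trace of $v$ on the particle surfaces outside the sets $\Gamma^\pm_{R/4}$.

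In a gap, let $w=\chi v$. Since $\bar w=\int_0^1w(x',g+s\delta)\,ds$, we have $|\nabla\bar w|\le C\delta^{-1}\int|\nabla w|\,dx_3$. The identity $\int\bar w^2=-\int\bar w\,x'\cdot\nabla\bar w$ gives
$$\int\bar w^2dx'\le\int r^2|\nabla\bar w|^2dx'\le C\int_{G_R}|\nabla w|^2.$$
Also $|w_\pm-\bar w|^2\le\delta\int|\partial_3w|^2dx_3$. Together with (2.4), this proves $\|v\|_{L^2(\partial D_i)}\le C\|\nabla v\|_{L^2(\Omega)}$ for $i\ge1$.

In case (I), the identity $\int_\Omega|\nabla c|^2=\int_{\partial\Omega}Ac$ now gives the energy bound. The bound on $\Sigma_R$ follows from (2.4) and local estimates.

In case (II), the maximum principle gives $0\le c\le1$, and $\int_\Omega|\nabla c|^2=\int_{\partial\Omega}kc(1-c)\le C$. Apply Sobolev's inequality to $1-c$ outside the balls $B$, where its constant is independent of their radii because the doubles are disjoint. As the radii are large, each shell $2B\setminus B$ contains a point where $c\ge\frac12$. Near $\Omega^*$ the boundary of $\Omega$ is uniformly smooth at a fixed scale. Harnack's inequality, in the interior and up to a Robin boundary [14], can therefore be chained through the connected set $2B\setminus\mathcal S$ in a bounded number of steps. This gives $c\ge C^{-1}$ on $\Sigma_R$. ∎

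### 2.3. Barriers

For a function $v$ in a gap, let $\mathcal Lv$ stand for each of the three quantities
$$-\delta\Delta v\ \text{ in the gap},\qquad(\partial_\nu+k)v\ \text{ on }\Gamma^+_R,\qquad(\partial_\nu+k)v\ \text{ on }\Gamma^-_R.$$
Suppose that $\mathcal Lv\ge0$ in $G_r$ or in $G_r\setminus G_{r_1}$, and that $v\ge0$ on the lateral boundary. Testing with the negative part of $v$ shows that $v\ge0$. The next lemma produces such functions from functions of $x'$. Its constants do not depend on $R$.

**Lemma 2.2.** *Let $\Psi(x')$, $H(x')$ and $m(x')$ satisfy*
$$\sum_{j=0}^3\delta^{j/2}|\nabla^j\Psi|+\sum_{j=0}^2\delta^{j/2}|\nabla^jH|\le m,$$
*where the term $|\Psi|$ may be omitted if $k\equiv0$. Then there is a function $\Psi^\sharp(x)=\Psi+O(\delta m)$ such that*
$$\mathcal L\Psi^\sharp=\tfrac13H+O\Big(\delta m+\big|\operatorname{div}(\delta\nabla\Psi)-(k_++k_-)\Psi+H\big|\Big).$$

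*Proof.* Put $\alpha_\pm=\frac13H-k_\pm\Psi$ and
$$m_+=\alpha_++\nabla f\cdot\nabla\Psi,\qquad m_-=\alpha_--\nabla g\cdot\nabla\Psi .$$
Define $\Psi^\sharp=\Psi+\Xi$, where $\Xi=\frac\delta2\big(s^2m_++(1-s)^2m_-\big)$. By (2.1), $|\nabla_{x'}^j\Xi|\le C\delta^{1-j/2}m$ for $j\le2$. Also $\partial_3\Xi=sm_+-(1-s)m_-$. Hence
$$\delta\Delta\Psi^\sharp=\operatorname{div}(\delta\nabla\Psi)+\alpha_++\alpha_-+O(\delta m).$$
The normals on $\Gamma^+_R$ and $\Gamma^-_R$ are $(-\nabla f,1)$ and $(\nabla g,-1)$, up to factors $1+O(\delta)$. So $\partial_\nu\Psi^\sharp=\alpha_\pm+O(\delta m)$ on $\Gamma^\pm_R$. Substituting $\alpha_\pm$ proves the lemma. ∎

## 3. Proof of Proposition 1.1

### 3.1. Prescribed flux

Take $\Psi=\log(1/\delta)$ and $H=\Lambda$. Then $\operatorname{div}(\delta\nabla\Psi)=-\Delta\delta=-\Lambda+O(r)$. Lemma 2.2 applies with $m=C$, and gives $\mathcal L\Psi^\sharp\ge\Lambda/4$ when $R$ and $\varepsilon_1$ are small.

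Let $\sqrt{\varepsilon_e}\le r\le R$. In $G_r$ write $c=c_1+c_2$, where $c_2$ is harmonic, $\partial_\nu c_2=A$ on $\Gamma_r^\pm$, and $c_2=0$ on $\Sigma_r$. Comparison with a multiple of $\Psi^\sharp-\min_{\Sigma_r}\Psi^\sharp$ gives
$$|c_2|\le C\big(1+|\log(r^2/\delta)|\big)\quad\text{in }G_r.\tag{3.1}$$
In particular $|c_2|\le C$ on $\Sigma_{r/2}$. The function $c_1$ has zero flux on $\Gamma_r^\pm$, so it lies between $\min_{\Sigma_r}c$ and $\max_{\Sigma_r}c$.

On $G_r\setminus G_{r/4}$ we have $\delta\sim r^2$. The map $y=(x',r^2s)$ and its inverse have uniformly bounded Jacobian matrices there. It turns the problem for $c_1$ into a uniformly elliptic divergence-form equation, with zero conormal derivative on $y_3=0$ and $y_3=r^2$. Repeated even reflection extends the solution to $\{r/4<|y'|<r\}\times\mathbb R$.

Apply Moser's Harnack inequality to $c_1-\min_{\Sigma_r}c$ on the connected set $\{|y'|=r/2,\ |y_3|\le r\}$. It gives $\operatorname{osc}_{\Sigma_{r/2}}c_1\le\vartheta\operatorname{osc}_{\Sigma_r}c$ with a uniform $\vartheta<1$. Consequently
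$$\operatorname{osc}_{\Sigma_{r/2}}c\le\vartheta\operatorname{osc}_{\Sigma_r}c+C.$$
By Lemma 2.1 and iteration, $\operatorname{osc}_{\Sigma_r}c\le C$ for all $r=2^{-j}R\ge\sqrt{\varepsilon_e}$.

Given $x\in G_R$, take the smallest such $r$ with $r\ge|x'|$. Then $r^2\sim\delta(x')$, and (3.1) gives
$$|c(x)-c(0)|\le\operatorname{osc}_{\Sigma_r}c+2\sup_{G_r}|c_2|\le C\big(1+\log(\delta(x')/\varepsilon_e)\big).$$

### 3.2. First-order kinetics

Write $a=a_e$. Let $Y>0$ be the minimizer in (1.5) with $\max Y=1$, so that
$$-(\mu Y_\theta)_\theta+k_eY=a(a+2)\mu Y.$$
The parameters $\lambda_1,\lambda_2,k_e$ range over a compact set. Hence $a\le C$, $Y\ge C^{-1}$, and the derivatives of $Y$ are bounded. For $\Psi_b=r^bY(\theta)$, a computation in polar coordinates gives
$$\operatorname{div}(r^2\mu\nabla\Psi_b)-k_e\Psi_b=-H_b,\qquad H_b=(a-b)(a+b+2)\mu\Psi_b.$$
We use $b\in\{-1,\,a-1,\,a,\,a+\frac12\}$. For these values
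$$H_{-1}\sim r^{-1},\qquad H_{a-1}\sim r^{a-1},\qquad H_a=0,\qquad-H_{a+1/2}\sim r^{a+1/2}.$$
We have $\delta-r^2\mu=\varepsilon_e+O(r^3)$, with gradient $O(r^2)$, and $k_++k_-=k_e+O(r)$. For $r\ge\sqrt{\varepsilon_e}$, Lemma 2.2 therefore gives
$$\Psi_b^\sharp=\Psi_b\,(1+O(r^2)),\qquad\mathcal L\Psi_b^\sharp=\tfrac13H_b+O\big((r+\varepsilon_e/r^2)\,r^b\big).$$

Let $r_1=C_1\sqrt{\varepsilon_e}$. On $r_1\le r\le R$ define
$$v^+=\Psi_a^\sharp-\Psi_{a+1/2}^\sharp+r_1\Psi_{a-1}^\sharp,\qquad v^-=\Psi_a^\sharp+\Psi_{a+1/2}^\sharp-2r_1\Psi_{a-1}^\sharp .$$
Then
$$\pm\mathcal Lv^\pm\ge r^a\Big(C^{-1}\big(r^{1/2}+r_1/r\big)-C\big(r+\varepsilon_e/r^2\big)\Big).$$
Note that $\varepsilon_e/r^2\le C_1^{-2}r_1/r$. Taking $C_1$ large and $R$ small, we obtain:

- $\mathcal Lv^+\ge0$ and $v^+\sim r^a$;
- $\mathcal L\Psi_{-1}^\sharp\ge0$ and $\Psi_{-1}^\sharp\sim r^{-1}$;
- $\mathcal Lv^-\le0$ and $v^-\le C$, with $v^-\le0$ on $\Sigma_{r_1}$ and $v^-\ge C^{-1}r^a$ for $r\ge4r_1$.

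By Lemma 2.1 and comparison, $c\ge C^{-1}v^-$. This is the lower bound.

For the upper bound put $m_0=\sup_{G_{r_1}}c$. Comparison with a combination of $v^+$ and $m_0r_1\Psi_{-1}^\sharp$ gives
$$c\le Cr^a+C_2m_0r_1/r\qquad(r_1\le r\le R),\tag{3.2}$$
where $C_2\ge1$ depends only on the bounds for $Y$. Let $r_2=2C_2r_1$, which is less than $R$ for small $\varepsilon_1$. Positive constants are supersolutions, so
$$m_0\le\sup_{\Sigma_{r_2}}c\le Cr_1^a+\tfrac12m_0.$$
Thus $m_0\le Cr_1^a$. With (3.2) this gives $c\le C\delta^{a/2}$ throughout $G_R$, and Proposition 1.1 is proved. ∎

### 3.3. The critical rate

**Lemma 3.1.** *The exponent $a_e$ is Lipschitz in $q$. If $k_e\ge k_e^*$, then $a_e\ge2$. If $k_e\le k_e^*-\eta$, then $a_e\le2-\eta/C$. If $k_e>0$, then $a_e>0$.*

*Proof.* We have
$$\operatorname{div}\big(r^2\mu\nabla(p_1x_1^2+p_2x_2^2)\big)=\lambda_1(3p_1+p_2)x_1^2+\lambda_2(p_1+3p_2)x_2^2.$$
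The largest eigenvalue of the positive matrix $\begin{pmatrix}3\lambda_1&\lambda_1\\ \lambda_2&3\lambda_2\end{pmatrix}$ is $k_e^*$, and it has a positive eigenvector $(p_1,p_2)$. Thus $Y=p_1\cos^2\theta+p_2\sin^2\theta$ is a positive solution of $-(\mu Y_\theta)_\theta+k_e^*Y=8\mu Y$. Hence the minimum in (1.5) equals $8$ when $k_e=k_e^*$.

This minimum vanishes at $k_e=0$, increases in $k_e$ with slope at least $1/\max\mu$, and is locally Lipschitz in $(\lambda_1,\lambda_2,k_e)$. All the assertions follow. ∎

## 4. Proof of Proposition 1.2

### 4.1. Extension of the slip

Let $\rho(x)$ be the minimum of $1$ and the second smallest of the distances from $x$ to the solids. This function is $1$-Lipschitz. It satisfies $\rho\sim\delta$ in each $G_R$, and $\rho\sim1$ on $\Omega$ outside the sets $G_{R/4}$.

**Lemma 4.1.** *The extension $S$ can be chosen so that*
$$\|S\|_{H^1(\Omega)}^2+\int_\Omega\rho^{-2}|\nabla c|^2+\sum_{i\ge1}\int_{\partial D_i}\rho^{-1}|\nabla c|^2\le CE^2 .$$

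*Proof.* In a gap put $v=c-c(0)$ in case (I), and $v=c$ in case (II). Testing $\Delta c=0$ with $\chi^2\delta^{-2}v$ gives
$$\int_{G_R}\chi^2\delta^{-2}|\nabla c|^2\le C\int_{G_R}\delta^{-3}v^2+2\int_{\Gamma_R^+\cup\Gamma_R^-}\chi^2\delta^{-2}v\,\partial_\nu c .$$
We apply Proposition 1.1. In case (I) the right side is at most
$$C\int\delta^{-2}\big(1+\log(\delta/\varepsilon_e)\big)^2dx'\le C/\varepsilon_e\le CE^2.$$
In case (II) the boundary term is nonpositive, and the other term is at most $C\int\delta^{a_e-2}dx'$.

Let $\hat c=1$ in case (I) and $\hat c=c$ in case (II). Let $\Omega_1$ be the part of $\Omega$ within distance $1$ of the particles. Using Lemma 2.1 outside the gaps, we conclude that
$$\int_\Omega\rho^{-2}|\nabla c|^2+\int_{\Omega_1}\rho^{-2}\hat c^2\le CE^2.\tag{4.1}$$

Cover the particle surfaces by balls $B_j=B(y_j,r_j)$ centred on them, with $r_j$ a small fixed multiple of $\rho(y_j)$, whose doubles have bounded overlap. Each $2B_j$ meets only one solid, and after rescaling $2B_j\cap\Omega$ is uniformly close to a half-ball. The Schauder estimate for $c$ minus its mean, together with Poincaré's inequality, gives
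$$m_j:=\sup_{B_j\cap\Omega}\big(|\nabla c|+r_j|\nabla^2c|\big)\le Cr_j^{-3/2}\Big(\int_{2B_j\cap\Omega}|\nabla c|^2+\hat c^2\Big)^{1/2}.$$
By (4.1), $\sum_jr_jm_j^2\le CE^2$. This bounds the surface integrals in the lemma.

Take a subordinate partition of unity $\pi_j$ with $|\nabla\pi_j|\le C/r_j$. The field $\pi_jM\nabla_\Gamma c$ is tangential, so it has zero flux. Solving the divergence equation on the rescaled domain gives a divergence-free extension $S_j$ to $2B_j\cap\Omega$ that vanishes on the rest of its boundary. By scaling, $\|S_j\|_{H^1}^2\le Cr_jm_j^2$. Put $S=\sum_jS_j$. ∎

Take $W=h$ in (2.3). Since $\dot{\mathcal K}=\tau\frac d{dt}(\mathcal M\xi)\cdot\xi$, we get
$$\dot{\mathcal K}+\langle h,h\rangle=F\cdot\xi-\langle S,h\rangle.$$
By (2.2) and Lemma 4.1, this proves (1.6). It also follows from (2.2) and Lemma 4.1 that
$$\|u\|_{L^2(G_R)}+\|u\|_{L^1(\partial D_i)}\le C(E+\mathcal D).\tag{4.2}$$

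### 4.2. Test fields

**Lemma 4.2.** *For each $\zeta\in\mathbb R^{6N}$ there is a compactly supported Lipschitz field $W_\zeta\in\mathcal H$ with $\zeta(W_\zeta)=\zeta$ such that, in $\Omega$,*
$$\nabla W_\zeta=\sum_en_e(\zeta)\,\mathbf 1_{G_R}\,\chi\,(\tfrac12-s)\,\delta\,\nabla P\otimes\mathbf e_3+\mathcal R,\qquad\|\mathcal R\|_{L^2(\Omega)}\le C\ell^{1/2}|\zeta|.$$
*Each term of the sum is written in the coordinates of its own gap, and contributes only to $\partial_3W_\zeta'$.*

*Proof.* By linearity we may assume that only one particle $D_i$ moves. The formula is invariant under turning a gap upside down, so we let $D_i$ be the upper solid in each gap adjacent to it.

In the coordinates of such a gap, its velocity field is $U+\omega\times x$ with $U_3=n_e(\zeta)$. This field is the curl of $U_3\psi^0+\psi^1$, where
$$\psi^0=\Lambda^{-1}(-\lambda_2x_2,\ \lambda_1x_1,\ 0),\qquad\psi^1=x_3(U_2,-U_1,0)-\tfrac12|x|^2\omega.$$
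Two polynomial potentials of the same field differ by the gradient of a polynomial. Cutting off these polynomials near the separate gaps, we obtain a single potential $\psi$ of the rigid field that equals $U_3\psi^0+\psi^1$ in each adjacent gap. Its $C^2$ norm near $D_i$ is at most $C|\zeta|$.

Let $\varphi_0$ be a smooth cutoff equal to $1$ near $D_i$ and supported in a neighbourhood of $D_i$ of small fixed width. The width is chosen so that $\varphi_0$ vanishes near the boundaries of the other solids, except on the sets $\Gamma^-_{R/2}$ of adjacent gaps. Put
$$\varphi=\chi(3s^2-2s^3)+(1-\chi)\varphi_0$$
in the adjacent gaps, and $\varphi=\varphi_0$ elsewhere in $\Omega$. Extend $\varphi$ by $1$ on $D_i$ and by $0$ on the other solids. Then $\varphi\in W^{2,\infty}(\mathbb R^3)$, and $W_\zeta=\operatorname{curl}(\varphi\psi)$ belongs to $\mathcal H$ with rigid velocities $\zeta$.

Outside the adjacent sets $G_{R/2}$ we have $|\mathcal R|\le C|\zeta|$. Inside them, $|\psi^1|\le C\delta|\zeta|$ and $|\psi^0|\le C\delta^{1/2}$. By (2.1), all second derivatives of $\varphi\psi$ are then $O(|\zeta|/\delta)$, except for $U_3(\partial_3^2\varphi)\psi^0$. This term contributes to $\partial_3W_\zeta'$ the vector
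$$-U_3\frac{12(\frac12-s)}{\Lambda\delta^2}(\lambda_1x_1,\lambda_2x_2)=U_3(\tfrac12-s)\,\delta\nabla P+O(|\zeta|/\delta).$$
Finally, $\int_{G_R}\delta^{-2}dx=\int\delta^{-1}dx'\le C\ell$. ∎

We record a consequence for Section 6. Testing (2.3) with $h-W_\xi$ gives $\|\nabla h\|_{L^2}\le C(E+\|\nabla W_\xi\|_{L^2(\Omega)})$. Since $\int\delta^3|\nabla P|^2dx'\le C/\varepsilon_e$, it follows that
$$\mathcal D\le C\Big(E+\ell^{1/2}|\xi|+\sum_e|\dot\varepsilon_e|\,\varepsilon_e^{-1/2}\Big).\tag{4.3}$$

### 4.3. The contribution of one gap

For $w\in C^2$ we have
$$\int\chi Pw\,dx'=\frac{K_e}{\varepsilon_e}w(0')+O\big(\|w\|_{C^2}\log(1/\varepsilon_e)\big).\tag{4.4}$$
Indeed, by Taylor's formula, $w\delta^{-2}$ is the sum of $w(0')(\varepsilon_e+r^2\mu)^{-2}$, an odd function, and $O(\|w\|_{C^2}/\delta)$. Moreover,
$$\int_{\mathbb R^2}(\varepsilon_e+r^2\mu)^{-2}dx'=\frac{2\pi}{\varepsilon_e\sqrt{\lambda_1\lambda_2}}.$$

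**Lemma 4.3.** *For each close pair,*
$$\mathcal I_e:=\int_{G_R}\chi\,(\tfrac12-s)\,\delta\,\nabla P\cdot\partial_3u'\,dx=K_e\frac{\dot\varepsilon_e}{\varepsilon_e}-Q_e+O\big(\ell(E+\mathcal D)\big).$$

*Proof.* Let $\Phi=\int u'\,dx_3$. Incompressibility gives $\operatorname{div}\Phi=-w$, where
$$w=u_+\cdot(-\nabla f,1)-u_-\cdot(-\nabla g,1).$$
Integrating by parts first in $x_3$ and then in $x'$, we find
$$\mathcal I_e=\int\chi Pw\,dx'-\frac12\int\chi\delta\nabla P\cdot(u_+'+u_-')\,dx'-\int P\nabla\chi\cdot\Phi\,dx'.\tag{4.5}$$
The last term is $O(E+\mathcal D)$ by (4.2).

The slip is tangential, so it does not contribute to $w$. Hence $w(0')=\dot\varepsilon_e$ and $\|w\|_{C^2}\le C|\xi|$. By (4.4), the first term is $K_e\dot\varepsilon_e/\varepsilon_e+O(\ell|\xi|)$.

In the second term, $\delta\nabla P=12\Lambda^{-1}\nabla(1/\delta)$. Integration by parts shows that the rigid velocities contribute $O(\ell|\xi|)$.

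It remains to treat the slip. On a particle surface,
$$(M\nabla_\Gamma c)'_\pm=M_\pm(0')\nabla c_\pm+O(\delta^{1/2}|\nabla c|).$$
On the wall there is no slip. Since $\delta|\nabla P|\le C\delta^{-3/2}$, Lemma 4.1 and the Cauchy–Schwarz inequality bound the contribution of the remainder by $C\ell^{1/2}E$.

For the main part we use
$$|c_\pm-\bar c|\le\int|\partial_3c|\,dx_3,\qquad\int\nabla_{x'}c\,dx_3=\delta\nabla\bar c+(\bar c-c_+)\nabla f-(\bar c-c_-)\nabla g,$$
together with
$$|\operatorname{div}(\chi\delta\nabla P)|+|\nabla P|\,(|\nabla f|+|\nabla g|)+|P\nabla\chi|\le C\delta^{-2}.$$
Replace $c_\pm$ by $\bar c$, integrating the difference by parts. Then replace $\delta\nabla\bar c$ by $\int\nabla_{x'}c\,dx_3$. The result is
$$\int\chi\delta\nabla P\cdot\nabla c_\pm\,dx'=\int_{G_R}\nabla(\chi P)\cdot\nabla c\,dx+O\Big(\int_{G_R}\delta^{-2}|\nabla c|\,dx\Big).$$
The error is again $O(\ell^{1/2}E)$ by Lemma 4.1. By Green's formula, the main term equals $\int_{\Gamma_R^+\cup\Gamma_R^-}\chi P\,\partial_\nu c\,dS$. Thus the slip contributes $-Q_e+O(\ell^{1/2}E)$ to (4.5). ∎

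*Proof of Proposition 1.2.* Only (1.7) remains. Let $\widetilde W$ be smooth and compactly supported, and equal near each solid to the rigid field prescribed by $\zeta$. Then $W_\zeta-\widetilde W\in H_0^1(\Omega)$, and $\operatorname{div}\widetilde W$ has compact support in $\Omega$. Since $\operatorname{div}u=0$, integration by parts gives
$$\int_\Omega\nabla u^T:\nabla W_\zeta=\int_\Omega\nabla u^T:\nabla\widetilde W=\int_{\partial\Omega}\nu\cdot(u\cdot\nabla)\widetilde W.$$
By (4.2), this is $O((E+\mathcal D)|\zeta|)$. Lemma 4.2 now yields
$$\langle u,W_\zeta\rangle=\sum_en_e(\zeta)\,\mathcal I_e+O\big(\ell^{1/2}(E+\mathcal D)|\zeta|\big).$$
Insert this into (2.3) and apply Lemma 4.3. ∎

## 5. Proof of Theorem 1.3, Theorem 1.4 and Corollary 1.5

From now on constants may depend on $\eta$. Put
$$J_e=\int_{|x'|<R}\delta^{a_e/2-2}dx',\qquad J=1+\sum_{\varepsilon_e<\eta}J_e .$$
Then $E^2\le CJ$.

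**Lemma 5.1.** *Every close pair satisfies $|Q_e|\le CJ_e$. If $e$ is $\eta$-attracting, then $-Q_e\ge C^{-1}J_e-C$. If $e$ is $\eta$-repelling, then $Q_e\ge C^{-1}J_e-C$. In either of these cases,*
$$J_e\sim\varepsilon_e^{a_e/2-1}\ge\varepsilon_e^{-\beta}\quad\text{for some }\beta=\beta(\eta)>0.$$

*Proof.* The last assertion follows from Lemma 3.1 and scaling. In case (I), (4.4) gives
$$Q_e=\frac{K_eV_e}{\varepsilon_e}+O\big(\log(1/\varepsilon_e)\big),\tag{5.1}$$
which implies the other assertions.

In case (II), $Q_e=-\frac12M_e\int\chi Pkc\,dS$, and the integrand is nonnegative. Proposition 1.1 bounds the integral by $CJ_e$. Suppose that $k_e\ge\eta$ and $\varepsilon_e$ is small. On an annulus $C\sqrt{\varepsilon_e}\le r\le2C\sqrt{\varepsilon_e}$ we then have $k_++k_-\ge\eta/2$ and $c\ge C^{-1}\delta^{a_e/2}$. This annulus contributes at least $C^{-1}\varepsilon_e^{a_e/2-1}$ to the integral. If $\varepsilon_e$ is not small, then $J_e\le C$. ∎

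### 5.1. A Lyapunov functional

**Lemma 5.2.** *There is a smooth map $q\mapsto\zeta^*(q)\in\mathbb R^{6N}$, bounded and with bounded derivative, such that $n_e(\zeta^*)\ge C^{-1}$ for every close pair.*

*Proof.* Fix a configuration $q_0$. Divide the particles into clusters by joining those at distance less than $1$. In each cluster choose one centre of mass $x_0$. If the cluster is within distance $1$ of the wall, replace $x_0$ by its projection onto the wall. Give each particle in the cluster the translational velocity $X_i(q_0)-x_0$ and no rotation. This defines a vector $\zeta^{q_0}$ with $|\zeta^{q_0}|\le C$.

The centre of mass of a particle is at distance at least $C^{-1}$ from each of its supporting planes. Hence $n_e(\zeta^{q_0})\ge C^{-1}$ for every close pair of every configuration within a small fixed distance of $q_0$. This condition is convex in $\zeta$. So we may glue the vectors $\zeta^{q_0}$ by a partition of unity with bounded overlap and bounded gradients. ∎

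Define
$$L=1+\sum_{\varepsilon_e<\eta}n_e(\zeta^*)K_e\log\frac\eta{\varepsilon_e},\qquad Z=L-\tau\mathcal M\xi\cdot\zeta^*.$$
These functions are locally Lipschitz in time, and
$$L\sim\ell,\qquad|Z-L|\le C\sqrt{\mathcal K}.\tag{5.2}$$
Differentiating the coefficients in $L$ produces $O(\ell|\xi|)$, and differentiating $\zeta^*$ in the momentum term produces $O(\mathcal K)$. Close pairs with $\varepsilon_e\ge\eta$ contribute $O(1+|\xi|)$ to (1.7). Hence, for almost every $t$,
$$\dot Z=-\sum_{\varepsilon_e<\eta}n_e(\zeta^*)Q_e+O\big(\ell(E+\mathcal D)+\mathcal K\big).\tag{5.3}$$

Suppose that all pairs with $\varepsilon_e<\eta$ are $\eta$-attracting, or that all are $\eta$-repelling. By Lemma 5.1,
$$J\ge C^{-1}\exp(\beta\ell).\tag{5.4}$$
Thus $\ell^2+\ell E$ is at most an arbitrarily small multiple of $J$ plus a constant. Combine (5.3) with a small fixed multiple $\sigma$ of (1.6), and absorb $\ell\mathcal D$ by Young's inequality. In the attracting case this gives
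$$\frac d{dt}(Z-\sigma\mathcal K)\ge C^{-1}J-C(1+\mathcal K),\qquad\frac d{dt}(Z+\sigma\mathcal K)\le C(J+\mathcal K).\tag{5.5}$$
In the repelling case it gives
$$\frac d{dt}(Z+\sigma\mathcal K)\le-C^{-1}J+C(1+\mathcal K).\tag{5.6}$$

### 5.2. Proof of Theorem 1.3

**Lemma 5.3.** *There are $t_1,\gamma,C>0$, depending also on a bound for $\mathcal K(0)$, with the following property. Suppose that $T\le t_1$, and that on $[0,T)$ all pairs with $\varepsilon_e<\eta$ are $\eta$-attracting. Put $\Theta(t)=\int_0^tJ$. Then, for $0\le t<T$,*
$$\mathcal K\le C(1+\Theta),\qquad C^{-1}\Theta-C\le L(t)-L(0)\le C(1+\Theta),\tag{5.7}$$
*and*
$$\int_t^T(1+|\xi|)\,dt'\le C\varepsilon(t)^\gamma.\tag{5.8}$$

*Proof.* The bound on $\mathcal K$ follows from (1.6). It gives $\int_0^t(1+\mathcal K)\le Ct(1+\Theta(t))$. Integrate (5.5), take $t_1$ small, and use (5.2) in the form
$$Z-\sigma\mathcal K-C\le L\le Z+\sigma\mathcal K+C.$$
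This proves (5.7).

By (5.4) and (5.7), there is $\gamma_1>0$ such that
$$J\ge C^{-1}\exp\big(2\gamma_1(L(0)+\Theta)\big).$$
We also have $|\xi|^2\le CJ$. For $\tau=0$ this follows from (1.6), and for $\tau>0$ it follows from $\mathcal K\le C(1+\Theta)\le CJ$. Therefore
$$\int_t^T(1+|\xi|)\,dt'\le C\int_t^TJ^{-1/2}\,\dot\Theta\,dt'\le C\exp\big(-\gamma_1(L(0)+\Theta(t))\big).$$
Since $\ell(t)\le C(L(0)+\Theta(t))$ by (5.7), this proves (5.8). ∎

Under the hypotheses of Theorem 1.3, there is $d=d(\eta)>0$ such that, in every configuration within distance $d$ of $q(0)$, all pairs with $\varepsilon_e<\eta$ are $\eta$-attracting. Let $T\le t_1$ be the supremum of the times up to which the solution exists and stays within this distance.

By (5.8), both $T$ and the length of the path are at most $C\varepsilon(0)^\gamma$. For small $\varepsilon_0$ they are less than $t_1/2$ and $d/2$, respectively. So $T$ is the maximal existence time. The path has finite length, hence $q(t)$ converges as $t\uparrow T$. The limit has $\varepsilon=0$, since otherwise the solution would extend beyond $T$. ∎

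### 5.3. Proof of Theorem 1.4

By Section 2.1 and (5.2), it is enough to bound $L$ on bounded time intervals.

Assume (i). For a suitable constant $C_0$, (5.2) gives $Z+\sigma\mathcal K+C_0\sim L+\mathcal K$. The bound then follows from (5.6) and Gronwall's inequality. If $\tau=0$, then (5.4) and (5.6) give $\dot L\le C-C^{-1}\exp(L/C)$. Hence $\limsup_{t\to\infty}L\le C$.

Assume (ii). By Lemma 3.1, $a_e\ge2$ whenever $\varepsilon_e<\eta$. Thus $E\le C$ and $|Q_e|\le CJ_e\le C\ell$. By (1.6), $\mathcal K$ and $\int_0^t\mathcal D^2$ are bounded on bounded intervals. From (5.2) and (5.3),
$$\dot Z\le C(1+\mathcal D)L+C\mathcal K,\qquad L\le Z+C\sqrt{\mathcal K}.$$
Gronwall's inequality again bounds $L$. ∎

### 5.4. Proof of Corollary 1.5

In case (I), $V_e$ equals $2AM$ or $AM/2$ for every pair. In case (II), the triple $(M_e,k_e,k_e^*)$ equals $(2M,2k,8)$ for two unit spheres and $(M,k,4)$ for a sphere and the wall.

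Take $\eta$ small. Then all pairs are $2\eta$-attracting if $AM<0$ in case (I), or if $M>0$ and $k<4$ in case (II). Theorem 1.3 applies in these cases. In each remaining case, either all pairs are $\eta$-repelling or all have $k_e\ge k_e^*$, and Theorem 1.4 applies. ∎

## 6. Proof of Theorem 1.6

Suppose that $e$ is the only pair at distance less than $\eta$. Put
$$y=-\dot\varepsilon,\qquad b=-\varepsilon Q_e/K_e .$$
The other close pairs contribute $O((1+|\xi|)|\zeta|)$ to (1.7). If $\tau=0$, then $\mathcal D\le CE$. Taking for $\zeta$ a unit normal translation of one particle of the pair, we get
$$y=b+O(\varepsilon\ell E).\tag{6.1}$$
In case (I), $E\le C\varepsilon^{-1/2}$, so (5.1) and (6.1) prove (1.8).

Now consider a collision as in the theorem. Decrease $\eta$ and shift the origin of time so that $T\le t_1$, and so that on $[0,T)$ the pair $e$ is $\eta$-attracting and is the only pair at distance less than $\eta$. This shift is legitimate: in the proof of Lemma 5.3, $\mathcal K\le\mathcal K(0)+C\Theta$ with $C$ independent of $\mathcal K(0)$, so $t_1$ can be chosen independently of $\mathcal K(0)$.

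Since $L\to\infty$, (5.7) gives $\Theta\to\infty$. As $J\le C/\varepsilon$, we conclude that
$$\int_0^T\frac{dt}\varepsilon=\infty.\tag{6.2}$$

Let $a=a_e(q(T))$. By Lemma 3.1, $a\in(0,2)$ in case (II), while $a=0$ in case (I). By (5.8) and Lemma 3.1, $|a_e(q(t))-a|\le C\varepsilon^\gamma$. Hence $\varepsilon^{a_e(q(t))-a}\to1$. For $t$ near $T$, Lemma 5.1 gives
$$b\sim\varepsilon^{a/2},\qquad\varepsilon\ell E+\varepsilon\ell^2\le C\ell^2\varepsilon^{1/2+a/4}=o(b).\tag{6.3}$$
In case (I), (5.1) also gives $b\to-V_e(q(T))$. For $\tau=0$, the assertions about $\dot\varepsilon$ now follow from (6.1).

Let $\tau>0$. By (5.7), $|\xi|^2\le C\ell$. By (4.3),
$$\mathcal D\le C\big(E+\ell+|y|\,\varepsilon^{-1/2}\big).$$
Represent $n_e$ by a vector $n\in\mathbb R^{6N}$, so that $|n|\sim1$, and take $\zeta=\mathcal M^{-1}n$ in (1.7). Since $\dot\varepsilon=\mathcal M\xi\cdot\zeta$, we have $\ddot\varepsilon=\frac d{dt}(\mathcal M\xi)\cdot\zeta+O(|\xi|^2)$. Therefore
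$$\tau\dot y=-\frac{(n\cdot\mathcal M^{-1}n)K_e}{\varepsilon}\Big(y-b+O\big(\varepsilon\ell E+\varepsilon\ell^2+\sqrt\varepsilon\,\ell\,|y|\big)\Big).$$
By (6.3), near $T$ this can be written as
$$\dot y=-\frac\kappa\varepsilon\,(y-\tilde b),\qquad\kappa(t)\sim1,\qquad\tilde b/b\to1.\tag{6.4}$$
Variation of constants and (6.2) show that
$$\liminf_{t\uparrow T}\tilde b\le\liminf_{t\uparrow T}y\le\limsup_{t\uparrow T}y\le\limsup_{t\uparrow T}\tilde b.$$
In case (I) this proves $y\to-V_e(q(T))$.

In case (II) it gives $y\to0$. The function $z=y\,\varepsilon^{-a/2}$ satisfies
$$\dot z=-\frac{\kappa-ay/2}{\varepsilon}\Big(z-\frac{\kappa\,\tilde b\,\varepsilon^{-a/2}}{\kappa-ay/2}\Big).$$
The same argument, with (6.3), gives $z\sim1$ near $T$.

Thus $-\dot\varepsilon\sim\varepsilon^{a/2}$ for every $\tau\ge0$. Integrating from $t$ to $T$ gives $\varepsilon(t)^{1-a/2}\sim T-t$. ∎
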